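\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\Hsloc}{H^s_{\mathrm{loc}}}
\newcommand{\dHs}{\dot{H}^s}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Radial stable solutions to a fractional Hardy--H\'enon equation:\\
a short proof of existence, separation and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hasegawa, Ikoma and Kawakami showed that, when $p$ is Joseph--Lundgren critical or supercritical,
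the bounded positive radial stable solutions of $(-\Delta)^s u=|x|^\ell|u|^{p-1}u$ in $\RN$
that vanish at infinity form a strictly ordered family converging to the singular solution.
We give a short proof of their theorem in its full range $0<s<1$, $\ell>-2s$, $N>2s$.
The family and its ordering come from one monotone solution of a one-dimensional integral equation.
Uniqueness follows from an elementary inequality for Riesz potentials of radial functions.
The extension problem and the analysis of nodal domains are not needed.
\end{abstract}

\noindent\textbf{AMS Mathematics Subject Classification 2020}: 35R11, 35B09, 35B35, 45G10.

\section{Introduction}\label{sec:1}

The subject of this paper is the main theorem of \cite{HIK}, which describes the radial stable solutions of
\begin{equation}\label{eq:main}
(-\Delta)^s u=|x|^\ell|u|^{p-1}u\qquad\text{in }\RN .
\end{equation}
The standing assumptions are
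\begin{equation}\label{eq:range}
0<s<1,\quad \ell>-2s,\quad p>1,\quad N\ge1,\quad N>2s .
\end{equation}
On smooth bounded functions the operator is given by
\[
(-\Delta)^s\varphi(x)=C_{N,s}\lim_{\e\to0}\int_{|x-y|>\e}\frac{\varphi(x)-\varphi(y)}{|x-y|^{N+2s}}\,dy,
\qquad C_{N,s}:=\frac{4^s s\,\Gamma(\frac N2+s)}{\pi^{N/2}\,\Gamma(1-s)} .
\]

\subsection{The case $s=1$}

For the Laplacian, nontrivial stable solutions exist exactly when $p$ reaches the Joseph--Lundgren exponent.
This is due to Farina \cite{Fa} for $\ell=0$; see Dancer, Du and Guo \cite{DDG} for $\ell>-2$.
In that range the graphs of two regular positive radial solutions never meet \cite{Wa,LLD}.
This is called the separation property, and it is proved by comparison arguments for the radial ODE.

\subsection{The case $0<s<1$}

Here no ODE is available. For $s=1/2$ and $\ell=0$, Harada \cite{Ha} obtained an ordered family of solutions
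by studying their harmonic extensions to a half-space.
For all $s\in(0,1)$ and $\ell=0$, D\'avila, Dupaigne and Wei \cite[Section 7]{DDW} constructed bounded radial stable solutions.
Hasegawa, Ikoma and Kawakami \cite{HIK} then proved existence, separation, uniqueness and convergence to the singular solution
for all $s$ and $\ell$ in \eqref{eq:range}.

Other constructions of entire solutions are given by Ao, Chan, Gonz\'alez and Wei \cite{ACGW} for $\ell=0$,
and by Li, Lu and Zhang \cite{LLZ} for weighted systems.
Their existence theorems do not address stability or ordering.
We know of no proof of the full result other than the one in \cite{HIK}.

\subsection{Results}

We use the notions of solution and stability from \cite{HIK}. Write
$\cL:=L^1(\RN,(1+|x|)^{-N-2s}dx)$, $q_0:=2N/(N+2s)$ and
\[
\langle u,\varphi\rangle_{\dHs}:=\frac{C_{N,s}}2\int_{\RN\times\RN}
\frac{(u(x)-u(y))(\varphi(x)-\varphi(y))}{|x-y|^{N+2s}}\,dx\,dy,
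\qquad \|u\|_{\dHs}^2:=\langle u,u\rangle_{\dHs}.
\]
The space $\dHs(\RN)\subset L^{2N/(N-2s)}(\RN)$ is the completion of $C_c^\infty(\RN)$ in this norm.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:main} is a function $u\in\Hsloc(\RN)\cap\cL$ with
$|x|^\ell|u|^p\in L^{q_0}_{\rm loc}(\RN)$ and
\[
\langle u,\varphi\rangle_{\dHs}=\int_{\RN}|x|^\ell|u|^{p-1}u\varphi\,dx\qquad\text{for all }\varphi\in C_c^\infty(\RN).
\]
It is \emph{stable} if
\begin{equation}\label{eq:stable}
p\int_{\RN}|x|^\ell|u|^{p-1}\varphi^2\,dx\le\|\varphi\|_{\dHs}^2\qquad\text{for all }\varphi\in C_c^\infty(\RN).
\end{equation}
\end{definition}

By density and Fatou's lemma, \eqref{eq:stable} then holds for all $\varphi\in\dHs(\RN)$. Next, put
\[
\theta_0:=\frac{2s+\ell}{p-1},\qquad p_S(N,\ell):=\frac{N+2s+2\ell}{N-2s},\qquad
\lambda(t):=4^{s}\frac{\Gamma(\frac{N+2s+2t}{4})\,\Gamma(\frac{N+2s-2t}{4})}
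{\Gamma(\frac{N-2s-2t}{4})\,\Gamma(\frac{N-2s+2t}{4})}.
\]

\begin{definition}
The exponent $p$ is \emph{Joseph--Lundgren critical or supercritical} if
\begin{equation}\label{eq:JL}
p>p_S(N,\ell),\qquad p\,\lambda\Big(\frac{N-2s}2-\theta_0\Big)\le\lambda(0).
\end{equation}
\end{definition}

We give a new proof of the following result, which is \cite[Theorem 1.1]{HIK}.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:range} and \eqref{eq:JL}, and let
\[
u_S(x):=A_0|x|^{-\theta_0},\qquad A_0:=\lambda\Big(\frac{N-2s}2-\theta_0\Big)^{\frac1{p-1}} .
\]
\begin{enumerate}
\item[\rm(i)] The function $u_S$ is a stable solution of \eqref{eq:main}. It lies in $\Hsloc(\RN)$ but not in $\dHs(\RN)$.
\item[\rm(ii)] Equation \eqref{eq:main} has solutions $u_\alpha\in\Hsloc(\RN)\cap L^\infty(\RN)\cap C(\RN)$, $\alpha>0$,
with the following properties.
\begin{enumerate}
\item[\rm(a)] Each $u_\alpha$ is positive, radial and stable, and $u_\alpha<u_S$ in $\RN\setminus\{0\}$.
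\item[\rm(b)] $u_\alpha(0)=\alpha$ and $u_\alpha(x)=\alpha u_1(\alpha^{1/\theta_0}x)$ in $\RN$.
\item[\rm(c)] If $\alpha_1<\alpha_2$, then $u_{\alpha_1}<u_{\alpha_2}$ in $\RN$.
\item[\rm(d)] Every positive radial stable solution $u\in\Hsloc(\RN)\cap L^\infty(\RN)$ that tends to $0$ at infinity
equals $u_\alpha$ with $\alpha=u(0)$.
\item[\rm(e)] As $\alpha\to\infty$, $u_\alpha\to u_S$ pointwise in $\RN\setminus\{0\}$ and strongly in $\Hsloc(\RN)$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The other theorems of \cite{HIK} concern the set of $p$ satisfying \eqref{eq:JL}.
They are independent of Theorem \ref{thm:main}, and we do not treat them.

\subsection{Comments}

The construction in \cite{HIK} starts from a Dirichlet problem in a ball.
It uses bounded supersolutions obtained by a concave truncation, local energy estimates, H\"older estimates and a blow-up.
Properties (c), (d) and (e) are then all deduced from a separation theorem.
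That theorem is proved by studying the nodal domains of the Caffarelli--Silvestre extension of the difference of two solutions,
which takes six lemmata and a degree argument in the plane.

We work instead with the Riesz potential, and the proof has two steps.

First, we solve for the quotient $v=u/u_S$ within the class of nondecreasing functions of $|x|$.
The scaling in (b) acts on $v$ by dilation, so (c) and (e) come with the construction.
In the variable $\log|x|$, as in \cite{ACGW}, the equation for $v$ is a convolution equation.
Our $v$ is then a monostable travelling front of the kind studied by Diekmann \cite{Di} and Weinberger \cite{We},
and \eqref{eq:JL} plays the role of the minimal speed condition.
Iterating with an obstacle and normalizing at a fixed level is the standard method of that theory.
The use of the exterior data $\mu u_S$ with $\mu\nearrow1$ comes from \cite{DDW,HIK}.

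Second, for (d) we show that any two positive radial stable solutions vanishing at infinity are ordered.
As in \cite{Ha,HIK}, the contradiction comes from stability and the convexity of $t^p$.
The difficulty is to localize the difference of the solutions, which might change sign infinitely often.
Lemma \ref{lem:local} does this by a suitable choice of radius and one integration by parts.
It rests on Rubin's formula \cite{Ru} for radial Riesz potentials, and the choice of radius is in the spirit of the rising sun lemma.
We have not found Lemma \ref{lem:local} in the literature.

Beyond basic real analysis, we quote only the three classical facts listed at the start of Section \ref{sec:2},
where part (i) is proved. Section \ref{sec:3} gives all of part (ii) except (d), and Section \ref{sec:4} gives (d).
Two known representation formulas, including Rubin's, are proved in Appendix \ref{sec:A} for completeness.

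\section{Proof of Theorem \ref{thm:main} (i)}\label{sec:2}

Let $B_R:=\{|x|<R\}$, and denote the Riesz potential of order $2s$ by
\[
IF(x):=c_{N,s}\int_{\RN}\frac{F(y)}{|x-y|^{N-2s}}\,dy,\qquad
c_{N,s}:=\frac{\Gamma(\frac N2-s)}{4^s\pi^{N/2}\Gamma(s)} .
\]
With this normalization, $I(-\Delta)^s\varphi=\varphi$ for $\varphi\in C_c^\infty(\RN)$. We use the following facts.
\begin{itemize}
\item \emph{Riesz's composition formula} \cite[Chapter V]{St}. For $0<\gamma<N-2s$,
\begin{equation}\label{eq:power}
I\big(|x|^{-\gamma-2s}\big)=\frac{|x|^{-\gamma}}{\Lambda(\gamma)},\qquad
\Lambda(\gamma):=4^s\frac{\Gamma(\frac{N-\gamma}2)\,\Gamma(\frac{\gamma+2s}2)}{\Gamma(\frac\gamma2)\,\Gamma(\frac{N-2s-\gamma}2)}
=\lambda\Big(\frac{N-2s}2-\gamma\Big).
\end{equation}
\item \emph{The Hardy--Littlewood--Sobolev inequality} \cite[Chapter V]{St}, in its energy form.
If $G\in L^{q_0}(\RN)$, then $IG\in\dHs(\RN)$ and
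\begin{equation}\label{eq:HLS}
\|IG\|_{\dHs}^2=\int_{\RN}G\,IG\,dx\le C\|G\|_{L^{q_0}(\RN)}^2 .
\end{equation}
\item \emph{Hardy's inequality} \cite{He}. For $\varphi\in C_c^\infty(\RN)$,
\begin{equation}\label{eq:Hardy}
\lambda(0)\int_{\RN}|x|^{-2s}\varphi^2\,dx\le\|\varphi\|_{\dHs}^2 .
\end{equation}
\end{itemize}

Let $\varphi\in C_c^\infty(\RN)$. The truncated integrals defining $(-\Delta)^s\varphi(x)$ are bounded by $C(1+|x|)^{-N-2s}$,
uniformly in $\e$. Hence
\begin{align}
\langle u,\varphi\rangle_{\dHs}&=\int_{\RN}u\,(-\Delta)^s\varphi\,dx&&\text{if }u\in\Hsloc(\RN)\cap\cL,\label{eq:weak1}\\
\int_{\RN}IF\,(-\Delta)^s\varphi\,dx&=\int_{\RN}F\varphi\,dx&&\text{if }F\ge0\text{ and }IF\in\cL.\label{eq:weak2}
\end{align}
For the first identity, use the symmetry in $(x,y)$ on $\{|x-y|>\e\}$ and let $\e\to0$. The second is Fubini's theorem.

The next lemma contains all the regularity that we need.

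\begin{lemma}\label{lem:reg}
Let $0\le F\in L^{q_0}_{\rm loc}(\RN)$, and assume that $IF$ is finite at some point. Then, for every $R>0$,
\begin{equation}\label{eq:Hs}
\|IF\|_{H^s(B_R)}\le C_R\Big(\|F\|_{L^{q_0}(B_{2R})}+\int_{|y|\ge2R}F(y)|y|^{2s-N}\,dy\Big)<\infty,
\end{equation}
where $C_R$ does not depend on $F$.
If in addition $F\le C|x|^{\sigma}$ for some $\sigma>-2s$, then $IF\in C(\RN)$.
\end{lemma}

\begin{proof}
The integral in \eqref{eq:Hs} is finite because $IF$ is finite somewhere.
Split $F=F_1+F_2$ with $F_1:=F\chi_{B_{2R}}$.
Differentiating under the integral sign, we see that this integral controls $\|IF_2\|_{C^1(\overline{B_R})}$.
The term $IF_1$ is controlled by \eqref{eq:HLS}. This proves \eqref{eq:Hs}.

Under the additional assumption, $F_1\in L^q(\RN)$ for some finite $q>N/(2s)$.
In $B_R$, the function $IF_1$ is the convolution of $F_1$ with $c_{N,s}|x|^{2s-N}\chi_{B_{3R}}\in L^{q/(q-1)}(\RN)$,
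so it is continuous.
\end{proof}

We shall find solutions of \eqref{eq:main} by solving
\begin{equation}\label{eq:int}
u=I\big(|x|^\ell u^p\big).
\end{equation}
In the rest of this section and in Section \ref{sec:3} we assume \eqref{eq:JL}, which reads
\begin{equation}\label{eq:JL2}
a:=\frac{N-2s}2-\theta_0>0,\qquad p\Lambda(\theta_0)\le\lambda(0).
\end{equation}
Set $F_S:=|x|^\ell u_S^p=A_0^p|x|^{-\theta_0-2s}$. Since $a>0$, we have $F_S\in L^{q_0}_{\rm loc}(\RN)$ and $u_S\in\cL$.

\begin{proposition}\label{prop:below}
If $0\le u\le u_S$ and $u$ satisfies \eqref{eq:int} in $\RN\setminus\{0\}$, then $u$ is a stable solution of \eqref{eq:main}.
\end{proposition}

\begin{proof}
From $u\le u_S$ we get $u\in\cL$ and $|x|^\ell u^p\in L^{q_0}_{\rm loc}(\RN)$.
Then $u\in\Hsloc(\RN)$ by Lemma \ref{lem:reg}, and $u$ is a solution by \eqref{eq:weak1} and \eqref{eq:weak2}.
Stability follows from \eqref{eq:Hardy}, because
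\[
p|x|^\ell u^{p-1}\le p|x|^\ell u_S^{p-1}=p\Lambda(\theta_0)|x|^{-2s}\le\lambda(0)|x|^{-2s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main} (i)}]
Since $A_0^{p-1}=\Lambda(\theta_0)$, formula \eqref{eq:power} gives $IF_S=u_S$. So Proposition \ref{prop:below} applies to $u_S$.
By homogeneity and a change of variables,
\[
2^{-2\theta_0}\|u_S\|_{\dHs}^2=\|u_S(2\,\cdot)\|_{\dHs}^2=2^{2s-N}\|u_S\|_{\dHs}^2 .
\]
As $2\theta_0\ne N-2s$ and $u_S$ is not constant, $\|u_S\|_{\dHs}=\infty$.
\end{proof}

\section{Construction of an ordered family of stable solutions}\label{sec:3}

Fix a unit vector $e\in\RN$. For Borel functions $g\ge0$ on $(0,\infty)$, define
\[
Kg(r):=\int_{\RN}g(r|y|)\,d\nu(y),\qquad
d\nu(y):=\Lambda(\theta_0)\,c_{N,s}\,|e-y|^{2s-N}|y|^{-\theta_0-2s}\,dy .
\]
A rotation and a dilation give $I\big(F_S\,g(|\cdot|)\big)(x)=u_S(x)\,Kg(|x|)$ for $x\neq0$.
Thus $u(x)=u_S(x)v(|x|)$ satisfies \eqref{eq:int} in $\RN\setminus\{0\}$ if and only if
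\begin{equation}\label{eq:v}
v=K(v^p)\qquad\text{in }(0,\infty).
\end{equation}
By \eqref{eq:power} and \eqref{eq:JL2}, the moments $\kappa(\beta):=\int_{\RN}|y|^\beta d\nu$ satisfy
\begin{equation}\label{eq:moments}
\kappa(0)=1,\qquad \kappa(-a)=\frac{\Lambda(\theta_0)}{\lambda(0)}\le\frac1p,\qquad
\kappa(\beta)<\infty\quad\text{for }0<\beta<\theta_0 .
\end{equation}
In particular, $K$ is an average of dilations.
It preserves order, constants and monotonicity, and it commutes with dilations.
For bounded monotone $g$, dominated convergence shows that $Kg$ and $g$ have the same limits at $0$ and at $\infty$.

\begin{proposition}\label{prop:front}
Equation \eqref{eq:v} has a nondecreasing solution $v:(0,\infty)\to[0,1]$ with $v(0+)=0$ and $v(\infty)=1$.
\end{proposition}

\begin{proof}
Let $\mu\in(1/2,1)$. The map $g\mapsto\max\{K(g^p),\,\mu\chi_{[1,\infty)}\}$ preserves order,
and it sends the set of nondecreasing functions with values in $[0,\mu]$ into itself.
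Its iterates starting from $g=0$ therefore increase to a nondecreasing function $v_\mu$ with
\[
v_\mu=K(v_\mu^p)\quad\text{in }(0,1),\qquad v_\mu=\mu\quad\text{in }[1,\infty).
\]
The limit $L=v_\mu(0+)$ satisfies $L=L^p$ and $L\le\mu<1$, so $L=0$.
Hence $r_\mu:=\inf\{r:v_\mu(r)\ge1/2\}$ belongs to $(0,1]$.

By Helly's selection theorem, there is a sequence $\mu\nearrow1$ along which $v_\mu(r_\mu\,\cdot)$ converges pointwise
to a nondecreasing function $v$, and $1/r_\mu\to T\in[1,\infty]$.
Then $v\le1/2$ in $(0,1)$ and $v\ge1/2$ in $(1,\infty)$. By dominated convergence,
\[
v=K(v^p)\quad\text{in }(0,T),\qquad v=1\quad\text{in }(T,\infty).
\]

Suppose that $T<\infty$. Then $J:=\int_0^\infty(1-v)r^{a-1}dr$ is finite and positive,
and $1-v\le K(1-v^p)$ for all $r\ne T$.
We use Fubini's theorem, the inequality $1-t^p<p(1-t)$ for $0\le t<1$, and \eqref{eq:moments} to get
\[
J\le\int_0^\infty K(1-v^p)\,r^{a-1}dr=\kappa(-a)\int_0^\infty(1-v^p)\,r^{a-1}dr<p\,\kappa(-a)J\le J .
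\]
This is impossible, so $T=\infty$ and \eqref{eq:v} holds.
The limits $v(0+)\le1/2$ and $v(\infty)\ge1/2$ both solve $L=L^p$, so they equal $0$ and $1$.
\end{proof}

\begin{lemma}\label{lem:decay}
For every $\beta\in(0,\theta_0)$, the function $v$ of Proposition {\rm\ref{prop:front}} satisfies $v(r)\le C_\beta r^\beta$ in $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $M:=\max\{1,\kappa(\beta)\}$, and choose $r_0>0$ with $v^{p-1}\le1/(2M)$ in $(0,r_0)$.
For $\e>0$, the number $S_\e:=\sup_{r>0}v(r)/(r^\beta+\e)$ is finite, and
\[
v(r)^p\le\frac{v(r)}{2M}+\Big(\frac r{r_0}\Big)^\beta\le\Big(\frac{S_\e}{2M}+r_0^{-\beta}\Big)(r^\beta+\e)
\qquad\text{for all }r>0 .
\]
Apply $K$, and use \eqref{eq:v} and $K(r^\beta+\e)\le M(r^\beta+\e)$. This gives $S_\e\le S_\e/2+Mr_0^{-\beta}$.
Hence $S_\e\le2Mr_0^{-\beta}$, and we let $\e\to0$.
\end{proof}

\begin{corollary}\label{cor:family}
There are solutions $u_\alpha\in\Hsloc(\RN)\cap L^\infty(\RN)\cap C(\RN)$, $\alpha>0$, of \eqref{eq:main}
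that satisfy \eqref{eq:int} at every point and have properties {\rm(a)}, {\rm(b)}, {\rm(c)} and {\rm(e)} of Theorem {\rm\ref{thm:main}}.
\end{corollary}

\begin{proof}
Set $U(x):=u_S(x)v(|x|)$ and fix $\beta\in(\theta_0/p,\theta_0)$.
Lemma \ref{lem:decay} gives $|x|^\ell U^p\le C|x|^{p\beta-\theta_0-2s}$, and this exponent exceeds $-2s$.
By Lemma \ref{lem:reg}, $U=I(|x|^\ell U^p)$ extends continuously to the origin, and the identity holds there too.
The function $U$ is positive because $v\not\equiv0$. It is bounded because it is continuous and $U\le u_S$.

Replacing $v$ by $v(c\,\cdot)$ multiplies $U(0)$ by $c^{\theta_0}$, so we may assume that $U(0)=1$.
Define $u_\alpha(x):=\alpha U(\alpha^{1/\theta_0}x)$. Then (b) holds, and
\begin{equation}\label{eq:family}
u_\alpha(x)=u_S(x)\,v(\alpha^{1/\theta_0}|x|)\qquad\text{for }x\ne0 .
\end{equation}
Each $u_\alpha$ satisfies \eqref{eq:int} by scaling, and it is a stable solution by Proposition \ref{prop:below}.

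Let $\alpha_1<\alpha_2$. By \eqref{eq:family}, $u_{\alpha_1}\le u_{\alpha_2}\le u_S$,
and both inequalities are strict near the origin.
All three functions satisfy \eqref{eq:int}, and the kernel of $I$ is positive, so both inequalities are strict everywhere.
This proves (a) and (c).

The pointwise convergence in (e) follows from \eqref{eq:family} and $v(\infty)=1$. Finally,
\[
u_S-u_\alpha=I\Big(F_S\,\big(1-v(\alpha^{1/\theta_0}|\cdot|)^p\big)\Big),
\]
so \eqref{eq:Hs} and dominated convergence give $\|u_S-u_\alpha\|_{H^s(B_R)}\to0$ for every $R>0$.
\end{proof}

\section{Separation property and proof of Theorem \ref{thm:main} (ii)}\label{sec:4}

\subsection{Separation property}

Only \eqref{eq:range} is assumed in this subsection. We prove the following form of \cite[Proposition 4.1]{HIK},
in which neither solution has to be bounded.

\begin{proposition}\label{prop:sep}
Let $u,\tilde u\ge0$ be radial stable solutions of \eqref{eq:main} that tend to $0$ at infinity.
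Then either $u\le\tilde u$ a.e.\ in $\RN$ or $\tilde u\le u$ a.e.\ in $\RN$.
\end{proposition}

For $\rho>0$, $x\in B_\rho$ and a radial function $F$, put
\[
\psi_\rho(x):=\Big(1-\frac{|x|^2}{\rho^2}\Big)^{s-1},\qquad
m_F(\rho):=\frac{4^{1-s}\rho^{2s-N-1}}{\Gamma(s)^2\,|\mathbb S^{N-1}|}\int_{B_\rho}\psi_\rho F\,dy ,
\]
where $|\mathbb S^0|=2$. Rubin's formula (Lemma \ref{lem:rubin}) states that, for radial $F\ge0$,
\begin{equation}\label{eq:rubin}
IF(x)=\int_{|x|}^\infty\psi_\rho(x)\,m_F(\rho)\,d\rho\qquad\text{for }x\ne0 .
\end{equation}
By linearity it also holds for radial $F$ of any sign, wherever $I|F|(x)<\infty$. We use two features of the formula.
The number $m_F(\rho)$ depends only on $F|_{B_\rho}$, and it increases with $F$.
The function $\rho\mapsto\psi_\rho(x)$ decreases to $1$ on $(|x|,\infty)$.

\begin{lemma}\label{lem:local}
Let $F$ be radial with $I|F|<\infty$ a.e., and write $F_\pm:=\max\{\pm F,0\}$. Then there are arbitrarily large $R$ such that
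\[
\text{either}\quad IF\le I(F_+\chi_{B_R})\ \text{ a.e.\ in }B_R
\qquad\text{or}\quad -IF\le I(F_-\chi_{B_R})\ \text{ a.e.\ in }B_R .
\]
\end{lemma}

\begin{proof}
Since $\psi_\rho\ge1$ and $I|F|$ is finite at some point of $B_1\setminus\{0\}$,
formula \eqref{eq:rubin} for $|F|$ shows that $m_F\in L^1(1,\infty)$.
So $\Phi(\rho):=\int_\rho^\infty m_F(t)\,dt$ is continuous on $[1,\infty)$ and tends to $0$.
Given $R_0\ge1$, let $R$ be a point where $|\Phi|$ attains its maximum over $[R_0,\infty)$.
Replacing $F$ by $-F$ if necessary, we assume that $\Phi(R)\le0$. Then
\[
\int_R^\rho m_F(t)\,dt=\Phi(R)-\Phi(\rho)\le0\qquad\text{for all }\rho\ge R .
\]
For $x\in B_R$, an integration by parts now gives
\[
\int_R^\infty\psi_\rho(x)\,m_F(\rho)\,d\rho
=\Phi(R)+\int_R^\infty\big(-\partial_\rho\psi_\rho(x)\big)\big(\Phi(R)-\Phi(\rho)\big)\,d\rho\le0 .
\]
Let $G:=F_+\chi_{B_R}$. Then $m_F\le m_G$ a.e.\ in $(0,R)$, and $m_G\ge0$. Hence, for a.e.\ $x\in B_R$,
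\[
IF(x)\le\int_{|x|}^R\psi_\rho(x)\,m_F(\rho)\,d\rho\le\int_{|x|}^\infty\psi_\rho(x)\,m_G(\rho)\,d\rho=IG(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:sep}}]
Let $F:=|x|^\ell(u^p-\tilde u^p)$. By Lemma \ref{lem:rep}, both solutions satisfy \eqref{eq:int} a.e.
Thus $I|F|\le u+\tilde u<\infty$ and $u-\tilde u=IF$ a.e.
Take $R$ as in Lemma \ref{lem:local}. After exchanging $u$ and $\tilde u$ if necessary, we have
\[
u-\tilde u\le\phi\quad\text{a.e.\ in }B_R,\qquad\text{where }\ \phi:=IG,\quad G:=F_+\chi_{B_R}\in L^{q_0}(\RN).
\]
On the set $\{G>0\}$ we have $u>\tilde u$, so the strict convexity of $t^p$ gives
\[
G<p|x|^\ell u^{p-1}(u-\tilde u)\le p|x|^\ell u^{p-1}\phi\qquad\text{a.e.\ on }\{G>0\}.
\]
If this set had positive measure, then \eqref{eq:HLS} would yield
\[
\|\phi\|_{\dHs}^2=\int_{\RN}G\phi\,dx<p\int_{\RN}|x|^\ell u^{p-1}\phi^2\,dx .
\]
Since $\phi\in\dHs(\RN)$, this contradicts the stability of $u$. Hence $G=0$, that is, $u\le\tilde u$ a.e.\ in $B_R$.

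The two solutions are therefore ordered in arbitrarily large balls.
One of the two orderings occurs along a sequence $R\to\infty$, and it then holds a.e.\ in $\RN$.
\end{proof}

\subsection{Uniqueness of stable solutions}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main} (ii)}]
By Corollary \ref{cor:family}, only (d) remains. Let $u$ be as in (d).
It satisfies \eqref{eq:int} a.e.\ by Lemma \ref{lem:rep}.
Since $|x|^\ell u^p\le C|x|^\ell$ and $\ell>-2s$, the right-hand side of \eqref{eq:int} is continuous by Lemma \ref{lem:reg}.
We identify $u$ with this continuous representative and put $\alpha:=u(0)>0$.
Evaluating \eqref{eq:int} at the origin for $u$ and for $u_\alpha$, we find
\[
0=u(0)-u_\alpha(0)=c_{N,s}\int_{\RN}|y|^{2s-N+\ell}\big(u^p-u_\alpha^p\big)\,dy .
\]
Since $u_\alpha\le u_S$ tends to $0$ at infinity, Proposition \ref{prop:sep} shows that the integrand does not change sign.
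Therefore $u=u_\alpha$.
\end{proof}

\appendix

\section{Two representation formulas}\label{sec:A}

\begin{lemma}[Rubin \cite{Ru}]\label{lem:rubin}
Formula \eqref{eq:rubin} holds for every measurable radial function $F\ge0$.
\end{lemma}

\begin{proof}
Fix $x\ne0$ and write $F(y)=f(|y|)$. By Tonelli's theorem, the two sides of \eqref{eq:rubin} have the form
$\int_0^\infty fk_1\,dr$ and $\int_0^\infty fk_2\,dr$, with functions $k_1,k_2\ge0$ that do not depend on $f$.
Take $f(r)=r^{-\gamma-2s}$ with $0<\gamma<N-2s$. In terms of the Beta function $\mathrm B$,
\[
m_F(\rho)=\frac{4^{1-s}}{2\Gamma(s)^2}\,\mathrm B\Big(s,\frac{N-2s-\gamma}2\Big)\rho^{-\gamma-1},\qquad
\int_{|x|}^\infty\psi_\rho(x)\rho^{-\gamma-1}\,d\rho=\frac12\,\mathrm B\Big(s,\frac\gamma2\Big)|x|^{-\gamma}.
\]
So the right-hand side of \eqref{eq:rubin} equals $|x|^{-\gamma}/\Lambda(\gamma)$, and so does the left-hand side by \eqref{eq:power}.
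Thus the Mellin transforms of $k_1$ and $k_2$ are finite and equal on an open interval.
They agree on the corresponding vertical strip by analyticity, and the injectivity of the Fourier transform gives $k_1=k_2$ a.e.
\end{proof}

\begin{lemma}\label{lem:rep}
Every solution $u\ge0$ of \eqref{eq:main} that tends to $0$ at infinity satisfies \eqref{eq:int} a.e.
\end{lemma}

\begin{proof}
We first note a maximum principle. Suppose that $g\in\cL$ tends to $0$ at infinity and that
$\int_{\RN}g\,(-\Delta)^s\varphi\,dx\ge0$ for all $0\le\varphi\in C_c^\infty(\RN)$.
Each mollification $g_\e$ is smooth, tends to $0$ at infinity and satisfies $(-\Delta)^sg_\e\ge0$ pointwise.
At a negative global minimum of $g_\e$, the singular integral would be strictly negative.
Hence $g_\e\ge0$, and so $g\ge0$ a.e.

Let $F:=|x|^\ell u^p$. The potential $I(F\chi_{B_R})$ is locally integrable and tends to $0$ at infinity.
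By \eqref{eq:weak1} and \eqref{eq:weak2}, the maximum principle applies to $g=u-I(F\chi_{B_R})$.
Letting $R\to\infty$, we get $IF\le u$ a.e.
In particular, $IF$ belongs to $\cL$ and tends to $0$ at infinity outside a null set.
So the maximum principle also applies to $g=IF-u$, and $IF\ge u$ a.e.
\end{proof}

\end{document}
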